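\documentclass[reqno,12pt]{amsart}
\usepackage[in]{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FA}{\mathbf{FA}}
\newcommand{\FS}{\mathbf{FS}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\Inj}{\mathsf{Inj}}
\newcommand{\pr}{\mathrm{pr}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{From marked graphs to $\mathbf{FA}$-modules via differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carter and Ward decompose the Payne--Willwacher marked graph complex in genus 2
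into cobar constructions of $\FA$-modules. We give a short proof of their
theorem, including the explicit injective quasi-isomorphism. After its trees
are pruned, a marked graph becomes a Hochschild chain of a polynomial ring, with
the markings as differential forms. The decomposition is then read off from the
Hochschild--Kostant--Rosenberg map and one connecting homomorphism.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Write $A$ for a polynomial ring over $\Q$ and $\Lambda^p$ for its module of
$p$-forms. This note concerns two computations, one old and one recent. The old
one, due to Hochschild, Kostant and Rosenberg \cite{HKR}, is
\begin{equation}\label{old}
HH_k(A,\Lambda^p)\cong \Lambda^p\otimes_A\Lambda^k .
\end{equation}

The recent one is about the marked graph complexes $B(g,n,r)$. For $r=11$, Payne
and Willwacher \cite{PW} showed that these compute the weight 11 part of
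$H_c^\ast(\mathcal{M}_{g,n})$. In genus 2, Carter and Ward express them through
the cobar construction $\Omega$ of the $\FA$-modules $\sC_\lambda$; all
definitions are recalled below.

\begin{theorem}[{\cite[Theorems 1.4 and 4.2]{CW}}]\label{main}
Let $n\geq 0$ and $r\geq 3$. There is an explicit, injective, $S_n$-equivariant
quasi-isomorphism
$$
\Omega(\sC_{(2,1^{r-3})})(n)\oplus
\bigoplus_{i=1}^{\lfloor (n-r+1)/2\rfloor}
\Sigma^{2i}\Omega(\sC_{(1^{r-2})}\circ\sC_{(1^{2i+1})})(n)
\ \overset{\sim}{\hookrightarrow}\ \Sigma^{r-2}B(2,n,r).
$$
\end{theorem}

Among the consequences drawn in \cite{CW} is the vanishing of
$\mathsf{gr}_{11}H_c^{n+1}(\mathcal{M}_{2,n})$. Our purpose is to give a simpler
proof of Theorem \ref{main}, by deriving it from Equation \ref{old}.

\subsection{Cores and Hochschild chains}
Call a marked graph a \emph{core} if no trees hang off it. Under edge
contraction the cores form a dg $\FS^{op}$-module $\sM$, whose bar construction
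is the dual of $B(2,n,r)$. It is therefore enough to prove the following
statement, in which there are no trees.

\begin{theorem}\label{cores}
For $r\geq 3$ there is an explicit surjective quasi-isomorphism of dg
$\FS^{op}$-modules
$$
\pi\colon\sM\longrightarrow \sN:=\Sigma^{2-r}\sC_{(2,1^{r-3})}^\ast\oplus
\bigoplus_{i\geq1}\Sigma^{2i+2-r}(\sC_{(1^{r-2})}\circ\sC_{(1^{2i+1})})^\ast ,
$$
where $\sN$ has zero differential.
\end{theorem}

The idea is to write $x_s$ for an unmarked leg and $dx_s$ for a marked one.
Marking a leg is then the de Rham differential, and distributing a marking is
the Leibniz rule. The module $\sC_{(1^{r-2})}\circ\sC_{(1^k)}$ is dual to the
multilinear part of $\Lambda^{r-2}\otimes_A\Lambda^k$, the right side of Equation
\ref{old}. Reflection of the cycle selects the odd values of $k$. The tadpoles
cut the term $k=1$ down to the kernel of the wedge product, which is the hook
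$(2,1^{r-3})$.

\subsection{Connections to Earlier Work}
The proof in \cite[Section 4.2]{CW} has four steps. It discards the ``class-b''
graphs by means of a filtration built from four statistics, introduces an
auxiliary tree complex, and verifies in four cases that collapsing even cycles is
a chain map. It then uses a second filtration to reduce the mapping cone to
permutohedra modulo reflection. The map we obtain is theirs, up to signs and a
final projection, and their cancellations have counterparts here: the class-b
graphs are accounted for by a Koszul complex and a bar resolution, and the
permutohedra by Equation \ref{old}. What we add is the dictionary with
differential forms, under which the chain map property is formal and the only
filtrations needed count edges. No result of \cite{CW} is used.

The use of Hochschild complexes for graphs with legs is not new. Turchin and
Willwacher \cite{TW} describe hairy graph complexes as core graphs decorated by
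Hochschild--Pirashvili complexes, and our treatment of the path from the
distinguished vertex to the cycle is a form of their invariance under edge
contraction. Conant, Kassabov and Vogtmann \cite[Section 6]{CKV} relate one-loop
hairy graphs to dihedral homology. Exactness of the marking differential
underlies the resolutions in \cite{PW} and \cite{CLPW}.

We include a proof of Equation \ref{old}. The outside inputs are then Pieri's
rule and elementary facts about free resolutions.

\tableofcontents

\noindent{\bf Notation:} The ground field is $\Q$. The irreducible representation
of a symmetric group indexed by $\lambda$ is $V_\lambda$, and $\circ$ is the
induction product. The shift $\Sigma^k$ raises degrees by $k$. The dual of a
chain complex is a cochain complex with the same grading. For a finite set $E$,
the line $\det E$ is the top exterior power of $\Q E$.

\section{$\FA$-modules, the bar construction and differential forms.}

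This section contains background only: the objects of Theorem \ref{main}, their
description by forms, and two classical lemmas.

\subsection{The (Co)bar Construction.}
Let $\FA$ be the category of finite sets and all maps, and $\FS$ the subcategory
of surjections. A module over a category is a functor from it to (dg) vector
spaces. Let $\Inj_m(I)$ have as basis the injections
$\phi\colon\{1,\dots,m\}\to I$. A map $f$ sends $\phi$ to $f\phi$ if this is
injective and to $0$ otherwise. For an $S_m$-module $W$ put
$\sC(W)=\Inj_m\otimes_{S_m}W$. Put $\sC_\lambda=\sC(V_\lambda)$ and
$\sC_\mu\circ\sC_\nu=\sC(V_\mu\circ V_\nu)$.

Graphs are made of vertices and flags (half-edges); a flag belonging to no edge
is a leg. A \emph{pointed $n$-tree} $\mathsf t$ has legs labeled $1,\dots,n$ and
a distinguished vertex $v$, and its other vertices have valence at least 3. Write
$E(\mathsf t)$ for its edges and $I(\mathsf t)$ for its flags at $v$. The bar
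construction of a dg $\FS^{op}$-module $N$ is
$$
\sB(N)(n)=\bigoplus_{\mathsf t}\det E(\mathsf t)\otimes N(I(\mathsf t)),
$$
with edges in degree 1. On $e_0\wedge\dots\wedge e_q\otimes z$ the differential
is the sum of the contractions of the $e_j$, with signs $(-1)^j$, plus
$(-1)^{q+1}$ times the differential of $N$. If $e_j$ has a flag at $v$, its
contraction acts on $z$ by the surjection $I(\mathsf t/e_j)\to I(\mathsf t)$
sending all the new flags to that one. For an $\FA$-module $\sC$, the cobar
construction is $\Omega(\sC)(n)=\sB(\sC^\ast)(n)^\ast$.

The functor $\sB$ preserves surjections. It also preserves quasi-isomorphisms, as
one sees by filtering by the number of edges.

\subsection{$\FA$-modules via Differential Forms.}\label{forms}
For a finite set $I$ let $A=\Q[x_s: s\in I]$, let $\bar A$ be the ideal generated
by the variables, and let $\Lambda=\bigoplus_p\Lambda^p$ be the algebra of
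polynomial forms. All spaces built from these are graded by the number of
occurrences of each $s$, in $x_s$ or in $dx_s$. The \emph{multilinear part} is the
summand where each $s$ occurs once. A surjection $f\colon I'\to I$ gives an
algebra map
\begin{equation}\label{subst}
x_s\longmapsto \prod_{f(s')=s}x_{s'} ,
\end{equation}
which acts on forms and preserves multilinearity. So the multilinear part of a
construction natural in the augmented algebra $A$ is an $\FS^{op}$-module.

\begin{lemma}\label{dict}
For an $S_m$-module $W$, the multilinear part of
$(\Lambda^1)^{\otimes_A m}\otimes_{S_m}W$ is isomorphic to $\sC(W)^\ast$ as an
$\FS^{op}$-module.
\end{lemma}
\begin{proof}
The multilinear part of $(\Lambda^1)^{\otimes_A m}$ has a basis
$\big(\prod_{s\notin\operatorname{im}\phi}x_s\big)\,
dx_{\phi(1)}\otimes\dots\otimes dx_{\phi(m)}$ indexed by injections $\phi$. By the
Leibniz rule, Equation \ref{subst} sends $\phi$ to the sum of all $\phi'$ with
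$f\phi'=\phi$. This is the module $\Inj_m^\ast$. Now tensor with
$W\cong W^\ast$.
\end{proof}

Thus $\Lambda^{p,k}:=\Lambda^p\otimes_A\Lambda^k$ has multilinear part
$(\sC_{(1^p)}\circ\sC_{(1^k)})^\ast$. Consider the surjection
$$
\mu\colon\Lambda^{r-2,1}\to\Lambda^{r-1},\qquad
\mu(\omega\otimes\alpha)=\alpha\wedge\omega .
$$
By Pieri's rule,
$V_{(1^{r-2})}\circ V_{(1)}=V_{(1^{r-1})}\oplus V_{(2,1^{r-3})}$, and $\mu$ is
induced by a projection to the first summand. Hence $K:=\ker\mu$ has multilinear
part $\sC_{(2,1^{r-3})}^\ast$, and projection to the second summand is a natural
retraction $\pr\colon\Lambda^{r-2,1}\to K$.

\subsection{Recollection of Hochschild Homology.}
A bimodule is a vector space $U$ with two commuting actions $\rho_+,\rho_-$ of
$A$. Its Hochschild complex is $\CH_k(U)=U\otimes\bar A^{\otimes k}$, with $b=0$ on
$\CH_0(U)$ and
\begin{multline*}
b(w[a_1|\cdots|a_k])=\rho_+(a_1)w\,[a_2|\cdots|a_k]
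+\sum_{j=1}^{k-1}(-1)^jw[\cdots|a_ja_{j+1}|\cdots]\\
+(-1)^k\rho_-(a_k)w\,[a_1|\cdots|a_{k-1}].
\end{multline*}
An $A$-module is a bimodule with $\rho_+=\rho_-$. In that case $b$ vanishes on
$\CH_1(U)$, so $\CH_{>0}(U)$ is a subcomplex.

For $A$-modules $U$ and $Y$, the bar differential on
$U\otimes\bar A^{\otimes m}\otimes Y$, for $m\geq1$, is
\begin{multline*}
b'(w[u_1|\cdots|u_m]y)=u_1w\,[u_2|\cdots|u_m]y
+\sum_{j=1}^{m-1}(-1)^jw[\cdots|u_ju_{j+1}|\cdots]y\\
+(-1)^mw[u_1|\cdots|u_{m-1}]u_my .
\end{multline*}
For $m=0$ we let $b'$ be the quotient map $U\otimes Y\to U\otimes_AY$.

\begin{lemma}\label{bar}
If $Y$ is free, then
$\cdots\to U\otimes\bar A\otimes Y\to U\otimes Y\to U\otimes_AY\to0$ is exact.
\end{lemma}
\begin{proof}
We may take $Y=A$. A contracting homotopy is given by $w\mapsto w[\,]1$ on
$U\otimes_AA=U$ and by
$w[u_1|\cdots|u_m]y\mapsto(-1)^{m+1}w[u_1|\cdots|u_m|y-y(0)]1$.
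\end{proof}

\begin{lemma}[{\cite{HKR}; see \cite[Theorem 3.2.2]{Loday}}]\label{hkr}
The formula
$$\epsilon(\omega[a_1|\cdots|a_k])=\omega\otimes da_1\wedge\dots\wedge da_k$$
defines a quasi-isomorphism
$\CH(\Lambda^p)\to\bigoplus_k\Lambda^{p,k}$, the target having zero differential.
\end{lemma}
\begin{proof}
The Leibniz rule gives $\epsilon b=0$. As $\Lambda^p$ is free, we may take $p=0$.
The $A\otimes A$-module $A$ has two free resolutions: the bar resolution
$A\otimes\bar A^{\otimes\bullet}\otimes A$, and the Koszul complex of the regular
sequence $x_s\otimes1-1\otimes x_s$. Antisymmetrization is a map of resolutions
from the second to the first, hence a homotopy equivalence. Applying
$A\otimes_{A\otimes A}-$ gives a quasi-isomorphism $\Lambda\to\CH(A)$, where
$\Lambda$ has zero differential, namely
$$a\,dx_{s_1}\wedge\dots\wedge dx_{s_k}\longmapsto
\sum_{\sigma\in S_k}\operatorname{sgn}(\sigma)\,
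a[x_{s_{\sigma(1)}}|\cdots|x_{s_{\sigma(k)}}].$$
Its composite with $\epsilon$ is multiplication by $k!$.
\end{proof}

\section{$\FA$-decomposition of $B(2,n,r)$.}

Fix $r\geq3$ for the rest of the paper.

\subsection{Recollection of $B(2,n,r)$}
A \emph{marked graph} is a connected graph $\gamma$ of first Betti number 1 with
labeled legs, a distinguished vertex $v$, and a set $R$ of at least $r$ flags at
$v$, called markings. The other vertices are \emph{neutral}; they have valence at
least 3 and carry no tadpoles. Summing over isomorphism classes with legs
$1,\dots,n$, put
$$
L(n,r)=\bigoplus_{\gamma}
\big(\det E(\gamma)\otimes\det R\big)_{\operatorname{Aut}(\gamma)},
$$
graded by $|E(\gamma)|-|R|$. The differential of
$e_0\wedge\dots\wedge e_q\otimes w$ has two kinds of terms.
\begin{itemize}
\item Contract a non-tadpole edge $e_j$, with sign $(-1)^j$. If $e_j$ has a marked
flag, replace that flag in $w$ by the sum of the flags which become adjacent to
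$v$.
\item Mark an unmarked flag at $v$, placing it first in $w$, with sign
$(-1)^{q+1}$.
\end{itemize}
A neutral tadpole can only be created from two parallel edges, and the two
resulting terms cancel. The complex $B(2,n,r)$ is the dual of $L(n,r)$.

Our signs are those of \cite{PW}. In \cite{CW,FW} edges are removed from the last
position instead of the first. Reversing the order of the edges identifies the
two conventions, both here and in $\sB$.

\subsection{Main Theorem}
The proof has three steps:
\begin{enumerate}
\item Write the cores as Hochschild chains.
\item Compute the homology of these chains.
\item Take coinvariants for the reflection of the cycle, and graft the trees back
on.
\end{enumerate}

\subsubsection{Cores as Hochschild chains}
An edge of a marked graph is \emph{outer} if deleting it splits off a tree not
containing $v$. A \emph{core} is a marked graph without outer edges. Let $\sM(I)$
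be the complex defined like $L(n,r)$, but spanned by the cores with legs labeled
by $I$.

A core is \emph{directed} if a direction is chosen on its cycle. Directed cores
have no automorphisms, and they span a complex $\widetilde\sM(I)$ with the
differential described above. Reversing the direction is an involution $\tau$,
and $\sM=\widetilde\sM_{\tau}$ is the complex of coinvariants. A directed core
has one of two shapes.
\begin{itemize}
\item A \emph{ring}: $v$ lies on the cycle. The edges are $e_0,\dots,e_k$ in order
from $v$, with $k\geq0$. Call $h_+\in e_0$ and $h_-\in e_k$ the two cycle flags at
$v$.
\item A \emph{lollipop}: a path $f_0,\dots,f_m$, with $m\geq0$, leads from $v$ to
the \emph{base} vertex of a cycle $e_0,\dots,e_k$, with $k\geq1$. Call $h$ the flag
of $f_0$ at $v$.
\end{itemize}
We always order the edges as listed. Stability says that each neutral vertex,
other than the base of a lollipop, has at least one leg.

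Adjoin these flags to $\Lambda$ as odd variables of degree 1, and set
\begin{align*}
Q&=\Lambda[h]^{\geq r}, & D&=d+h\wedge{-}, & \rho(a)&=a+da\wedge\partial_h,\\
P&=\Lambda[h_+,h_-]^{\geq r}, & D&=d+(h_++h_-)\wedge{-}, &
\rho_\pm(a)&=a+da\wedge\partial_{\pm}.
\end{align*}
Here $a\in A$, the superscript refers to total degree, and
$\partial_h,\partial_\pm$ are the odd derivations $\partial/\partial h$,
$\partial/\partial h_\pm$. On the untruncated algebras, each of these derivations
$\partial$ satisfies
\begin{equation}\label{homotopy}
\partial^2=0,\qquad D\partial+\partial D=1 .
\end{equation}
The first identity and the Leibniz rule show that $\rho$ and $\rho_\pm$ are
actions of $A$. They commute with $D$, since $[D,a]=da$ and
$[D,da\wedge\partial]=-da$ by the second identity. Also $\rho_+$ and $\rho_-$
commute. So $Q$ is a complex of modules and $P$ is a complex of bimodules.

There are two maps of complexes of bimodules
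$$
Q\xrightarrow{\ \iota\ }P\xrightarrow{\ c\ }\Lambda^{r-2},\qquad c\,\iota=0 .
$$
The map $\iota$ substitutes $h_++h_-$ for $h$; it respects the actions because
$\partial_\pm\iota=\iota\partial_h$. The map $c$ takes the coefficient of
$h_+h_-$ in degree $r$ and vanishes in higher degrees. Thus $cD=0$. It respects
the actions because $\partial_\pm w$ has no term in $h_+h_-$.

\begin{definition}
Let
$$
X=\CH(P)\ \oplus\ \bigoplus_{m\geq0}Q\otimes\bar A^{\otimes m}\otimes\CH_{>0}(A)
$$
be the mapping cone of the composite of $\iota$ with the augmentation of the bar
complex, $Q\otimes\CH_{>0}(A)\to Q\otimes_A\CH_{>0}(A)=\CH_{>0}(Q)$. Explicitly,
its differential is $\delta=b+(-1)^{k+1}D$ on $\CH_k(P)$, and
$$
\delta=b'+(-1)^{m+1}b+(-1)^{m+k}D
\quad\text{on}\quad Q\otimes\bar A^{\otimes m}\otimes\CH_k(A).
$$
In the last formula $b$ acts on $\CH_k(A)$, and for $m=0$ we read
$$b'(w[\,]\,a_0[a_1|\cdots|a_k])=\iota(\rho(a_0)w)[a_1|\cdots|a_k]\in\CH_k(P).$$
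\end{definition}

\begin{lemma}\label{model}
The complex $\widetilde\sM(I)$ is the multilinear part of $X$.
\end{lemma}
\begin{proof}
Record at each neutral vertex the product of the $x_s$ over its legs. Record at
$v$ the product of the $x_s$ over its unmarked legs, times the wedge product of
the markings, a marked leg $s$ being written $dx_s$. Call this last element $w$.
A ring becomes $w[a_1|\cdots|a_k]$. A lollipop becomes
$w[u_1|\cdots|u_m]\,a_0[a_1|\cdots|a_k]$, with $a_0$ recorded at the base. This
matches the bases of the two spaces.

Marking a flag is $D$, and contracting an edge between neutral vertices
multiplies their monomials. Suppose we contract the edge containing $h$, and its
other end has monomial $a$. Then $w$ is multiplied by $a$, and the next flag along
the path takes over the name $h$. If $h$ was marked, there are further terms in
which the marking moves to a leg of $a$, and these add up to
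$da\wedge\partial_hw$. The total is $\rho(a)w$. If the other end is the base, the
next flag is replaced by the sum of the two cycle flags, giving
$\iota(\rho(a)w)$. In the same way the two edges at $v$ of a ring give
$\rho_\pm(a)w$. The signs in $\delta$ are those of our order on the edges.
\end{proof}

By Section \ref{forms}, $\widetilde\sM$ is now a dg $\FS^{op}$-module. A
surjection $f$ replaces each leg $s$ by the legs $f^{-1}(s)$, summing over the
ways to mark one of them if $s$ was marked. This commutes with $\tau$, so $\sM$ is
a dg $\FS^{op}$-module too.

\subsubsection{The homology of directed cores}
Let $Z_Q\subset Q$ and $Z_P\subset P$ be the sub(bi)modules of $D$-closed elements
of degree exactly $r$.

\begin{lemma}\label{closed}
The inclusions $Z_Q\subset Q$ and $Z_P\subset P$ are quasi-isomorphisms. The map
$D\colon\Lambda^{r-1}\to Z_Q$ is an isomorphism, and the sequence
$$0\to Z_Q\xrightarrow{\ \iota\ }Z_P\xrightarrow{\ c\ }\Lambda^{r-2}\to0$$
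is exact, with $cD(h_-\omega)=\omega$ for $\omega\in\Lambda^{r-2}$.
\end{lemma}
\begin{proof}
Use Equation \ref{homotopy} with $\partial=\partial_h$, respectively
$\partial_+$. Every closed $z$ equals $D\partial z$, which proves the first claim.
Moreover $\partial Dy=y$ whenever $\partial y=0$. So $D$ maps the degree $r-1$ part
of $\ker\partial$ bijectively onto the closed elements of degree $r$. That part is
$\Lambda^{r-1}$, respectively $\Lambda^{r-1}\oplus h_-\Lambda^{r-2}$. Finally,
$\iota D=D$ on $\Lambda^{r-1}$, and
$D(h_-\omega)=h_+h_-\omega-h_-d\omega$.
\end{proof}

Applying $c$ on $\CH(P)$ and zero on the lollipop summands gives a chain map
$X\to\CH(\Lambda^{r-2})$, because $c\,\iota=0$. Composing with $\epsilon$ we get a
chain map, natural in $A$,
\begin{equation}\label{psi}
\psi\colon X\to\bigoplus_{k\geq0}\Lambda^{r-2,k},\qquad
\psi(w[a_1|\cdots|a_k])=c(w)\otimes da_1\wedge\dots\wedge da_k .
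\end{equation}

\begin{proposition}\label{homology}
The map $\psi$ identifies $H_\ast(X)$ with
$\Lambda^{r-2,0}\oplus K\oplus\bigoplus_{k\geq2}\Lambda^{r-2,k}$.
\end{proposition}
\begin{proof}
Replacing $Q$ and $P$ by $Z_Q$ and $Z_P$ gives a subcomplex $X'\subset X$. Filter
both by the number of edges, which is $k+1$ for a ring and $m+k+2$ for a lollipop.
Only $\pm D$ survives in the associated graded, so the inclusion is a
quasi-isomorphism by Lemma \ref{closed}.

Let $X''\subset X'$ be the subcomplex consisting of all the lollipop summands
together with $\CH_{>0}(\iota Z_Q)$. Filter it by $k$. The graded pieces are the
complexes of Lemma \ref{bar} with $U=Z_Q$ and $Y=\CH_k(A)$. Hence $X''$ is
acyclic, and it remains to compute the homology of $X'/X''$.

By Lemma \ref{closed} there is a short exact sequence of complexes
$$
0\to\Lambda^{r-1}\xrightarrow{\ D\ }X'/X''\xrightarrow{\ c\ }
\CH(\Lambda^{r-2})\to0,
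$$
in which $\Lambda^{r-1}\cong\CH_0(\iota Z_Q)$ is concentrated in $k=0$. By Lemma
\ref{hkr}, $\epsilon$ identifies the homology of the right term with
$\bigoplus_k\Lambda^{r-2,k}$. There is a single connecting homomorphism,
$\Lambda^{r-2,1}\to\Lambda^{r-1}$. The class $\omega\otimes da$, for $a\in\bar A$,
is represented by $\omega[a]$. This lifts to $D(h_-\omega)[a]$, whose boundary is
$$
(\rho_+(a)-\rho_-(a))D(h_-\omega)=D\big((\rho_+(a)-\rho_-(a))h_-\omega\big)
=-D(da\wedge\omega).
$$
So the connecting homomorphism is $-\mu$. It is surjective with kernel $K$, and
the long exact sequence gives the result.
\end{proof}

\subsubsection{Finishing the Proof}

\begin{proof}[Proof of Theorem \ref{cores}]
Pass to multilinear parts. The involution $\tau$ preserves the span of the
lollipops, on which $\psi$ vanishes. On a ring it reverses $k+1$ edges, reverses
the list $a_1,\dots,a_k$, and exchanges $h_+$ with $h_-$. Equation \ref{psi} then
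gives
$$
\psi\tau=(-1)^{k(k+1)/2}\,(-1)^{k(k-1)/2}\,(-1)\,\psi=(-1)^{k+1}\psi .
$$
Thus $\psi$ is equivariant if $\tau$ acts on $\Lambda^{r-2,k}$ by $(-1)^{k+1}$.
Taking coinvariants is exact, and it retains precisely the odd $k$. By Proposition
\ref{homology}, the induced map identifies $H_\ast(\sM)$ with the multilinear part
of
$$K\oplus\bigoplus_{i\geq1}\Lambda^{r-2,2i+1}.$$
The summand indexed by $k$ comes from graphs with $k+1$ edges and $r$ markings, so
it lies in degree $k+1-r$. By Section \ref{forms}, this multilinear part is
therefore $\sN$.

Define $\pi$ to be the odd part of $\psi$, followed by $\pr$ when $k=1$. It is a
map of dg $\FS^{op}$-modules by naturality in $A$. It is a quasi-isomorphism
because $\pr$ is the identity on $K$. It is surjective because $\sN$ has zero
differential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\gamma$ be a marked graph. Collapsing its non-outer edges gives a pointed
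$n$-tree $\mathsf t$. Cutting its outer edges and keeping the component of $v$
gives a core with legs $I(\mathsf t)$. Grafting recovers $\gamma$ from this pair.
Since the legs are labeled, $\gamma$ and its core have the same automorphisms.
Listing the outer edges first, we obtain an $S_n$-equivariant isomorphism
$$L(n,r)\cong\sB(\sM)(n).$$
It respects differentials. Indeed, contractions of outer edges are the
contractions in the bar construction, by our description of the action of
surjections on $\sM$. The remaining terms are $(-1)^{|E(\mathsf t)|}$ times the
differential of the core.

By Theorem \ref{cores}, $\sB(\pi)\colon L(n,r)\to\sB(\sN)(n)$ is a surjective
equivariant quasi-isomorphism. Its transpose is an injective equivariant
quasi-isomorphism
$$
\Sigma^{2-r}\Omega(\sC_{(2,1^{r-3})})(n)\oplus\bigoplus_{i\geq1}
\Sigma^{2i+2-r}\Omega(\sC_{(1^{r-2})}\circ\sC_{(1^{2i+1})})(n)
\ \hookrightarrow\ B(2,n,r).
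$$
A pointed $n$-tree has at most $n$ flags at $v$, so the $i$-th summand vanishes
unless $(r-2)+(2i+1)\leq n$. Shifting by $r-2$ gives the statement.
\end{proof}

\begin{remark}
Equation \ref{psi} describes $\sB(\pi)$ on graphs as follows. It kills $\gamma$
unless $v$ lies on the cycle, the cycle has even length, both cycle flags at $v$
are marked, and $|R|=r$. In that case it collapses the cycle, keeps the other
$r-2$ markings, and sums over the ways to give a marking of a second color to one
non-cycle flag at each neutral cycle vertex. For a cycle of length 2 it then
applies $\pr$. Up to signs, and before $\pr$ is applied, this is the even cycle
contraction of \cite{CW}.
\end{remark}

\end{document}
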